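# Fully supported nonhyperbolic measures are universal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonatti, Díaz and Bochi proved that, C¹-openly and densely, a robustly transitive nonhyperbolic diffeomorphism with one-dimensional center has a fully supported ergodic measure with zero center exponent. We show that the isomorphism class of this measure can be prescribed. Every aperiodic ergodic system occurs, provided its entropy is below the supremum of the entropies of nonhyperbolic ergodic measures. In particular, fully supported nonhyperbolic Bernoulli measures exist, and they approximate every nonhyperbolic ergodic measure weak\* and in entropy. The results follow from a new abstract criterion for zero averages.

## 1. Introduction

### 1.1. Setting

Let $M$ be a closed manifold. Let $\mathrm{PH}(M)$ be the set of $C^1$ diffeomorphisms with a partially hyperbolic splitting $TM=E^{ss}\oplus E^c\oplus E^{uu}$ into nontrivial bundles, with $\dim E^c=1$. The center exponent of an invariant probability $\mu$ is
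$$\chi^c(\mu)=\int\log\|Df|_{E^c}\|\,d\mu .$$
An ergodic $\mu$ is *nonhyperbolic* if $\chi^c(\mu)=0$. Let $\chi_{\min},\chi_{\max}$ be the extreme values of $\chi^c$, and put
$$\mathcal H(\alpha)=\sup\{h(\mu):\mu\text{ ergodic},\ \chi^c(\mu)=\alpha\}.$$

We consider two subsets of $\mathrm{PH}(M)$.

* $\mathrm{RT}(M)$ consists of the robustly transitive diffeomorphisms having saddles of different indices.
* $\mathrm{BM}(M)$ consists of the diffeomorphisms for which both strong foliations are minimal, some iterate has an unstable blender-horseshoe, and some iterate has a stable one.

The set $\mathrm{BM}(M)$ is an open subset of $\mathrm{RT}(M)$ [DGZ]. It is also dense in $\mathrm{RT}(M)$. Indeed, blender-horseshoes of both types occur openly and densely there ([BD1, BD2]; see [DGZ, §2.4]). By a recent theorem of Crovisier and Potrie [CP, Theorem C], so does minimality of both strong foliations.

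### 1.2. The best previous results

* Building on [GIKN, BBD], Bonatti, Díaz and Bochi [BDB] gave a criterion for zero averages and full support. They deduced that every $f$ in an open dense subset of $\mathrm{RT}(M)$ has a fully supported nonhyperbolic ergodic measure. See also Bonatti and Zhang [BZ].
* Bonatti, Díaz and Kwietniak [BDK] obtained such a measure with positive entropy.
* Díaz, Gelfert, Rams and Zhang [DGRZ] proved that, for $f\in\mathrm{BM}(M)$ and $\alpha\in(\chi_{\min},\chi_{\max})$, every number in $[0,\mathcal H(\alpha))$ is the entropy of an ergodic measure with exponent $\alpha$. These entropies are attained along continuous paths of measures. By [DGZ, DGRZ], $\mathcal H(\alpha)$ is the topological entropy of the set of points with center exponent $\alpha$. These statements prescribe neither the support nor the isomorphism class.
* Some special ergodic types are known to occur. Crispim and Díaz [CD] proved density of certain rank-one, zero-entropy measures in each interior level set. Díaz, Gelfert and Rams [DGR] constructed loosely Bernoulli zero-exponent measures for elliptic matrix cocycles.

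To my knowledge, it was not known that even weakly mixing nonhyperbolic measures exist openly and densely in $\mathrm{RT}(M)$. The universality theorems of [Kr, QS, Bu, CM] assume forms of specification and do not prescribe a Lyapunov exponent.

### 1.3. New results

A *system* means an invertible ergodic measure-preserving transformation of a non-atomic standard probability space. A *copy* of a system is an $f$-invariant probability $\mu$ such that $(f,\mu)$ is measurably isomorphic to that system.

**Theorem A.** *Let $f$ belong to the open dense subset $\mathrm{BM}(M)$ of $\mathrm{RT}(M)$.*

1. *Let $\alpha\in(\chi_{\min},\chi_{\max})$, for instance $\alpha=0$. Every system of entropy less than $\mathcal H(\alpha)$ has a fully supported copy with center exponent $\alpha$.*
2. *Let $\mu_0$ be a nonhyperbolic ergodic measure. Consider a system of entropy $h$, where $h\le h(\mu_0)$ and $h<\mathcal H(0)$. Then $\mu_0$ is a weak\* limit of fully supported nonhyperbolic copies of this system.*
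3. *Every nonhyperbolic ergodic measure is a limit, weak\* and in entropy, of fully supported nonhyperbolic measures isomorphic to Bernoulli shifts.*

The threshold in (1) is optimal, since no system of entropy greater than $\mathcal H(\alpha)$ has a copy with exponent $\alpha$.

Thus the fully supported nonhyperbolic measures include Bernoulli measures of every entropy in $(0,\mathcal H(0))$. They also include copies of all irrational rotations, of mixing zero-entropy systems, and of systems that are not loosely Bernoulli.

The next theorem needs only one minimal foliation. It does not depend on [CP] or [DGZ].

**Theorem B.** *Let $f\in\mathrm{PH}(M)$. Suppose that the strong unstable foliation is minimal, that some iterate has an unstable blender-horseshoe, and that some ergodic measure has positive entropy and negative center exponent. Then*
$$h^-:=\lim_{\delta\downarrow0}\ \sup\{h(\mu):\mu\text{ ergodic},\ -\delta<\chi^c(\mu)<0\}$$
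*is positive, and every system of entropy less than $h^-$ has a fully supported nonhyperbolic copy. On an open dense subset of $\mathrm{RT}(M)$, either $f$ or $f^{-1}$ satisfies these hypotheses.*

We do not treat the borderline entropy $\mathcal H(\alpha)$, continuous paths of measures, or homoclinic classes other than $M$.

### 1.4. The criterion

Let $f$ be a homeomorphism with finite topological entropy of a compact metric space $(X,d)$. Let $\varphi:X\to\mathbb R$ be continuous. Write
$$S_n=\sum_{k=0}^{n-1}\varphi\circ f^k,\qquad \chi(\mu)=\int\varphi\,d\mu,\qquad d_n(x,x')=\max_{0\le k<n}d(f^kx,f^kx').$$
An orbit segment $(x,n)$, with $n\ge1$, is *$(a,C)$-negative* if $S_k(x)\le C-ak$ for $0\le k\le n$. We use two hypotheses.

**(G) Gluing.** For all $a,C,\varepsilon>0$ there is an integer $\tau\ge1$ with the following property. Take finitely many $(a,C)$-negative segments $(x_j,n_j)$ and integers $t_j$ with $t_{j+1}\ge t_j+n_j+\tau$. Then some $z\in X$ satisfies $d_{n_j}(f^{t_j}z,x_j)\le\varepsilon$ for all $j$.

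We say that $z$ *follows* these segments. By compactness, (G) also holds for bi-infinite families.

**(T) Tails.** There is $b>0$ such that for every $\varepsilon>0$ there is $D>0$ with the following property. For every $x$ there is $x'$ such that
$$d(f^{-k}x,f^{-k}x')\le\varepsilon\quad\text{and}\quad S_k(x')\ge bk-D\qquad\text{for all }k\ge0.$$

Define $h^-$ as in Theorem B, with $\chi$ in place of $\chi^c$. Let $\mathcal C$ be the closed convex hull of
$$\{(\mu,s):\mu\text{ ergodic},\ \chi(\mu)<0,\ 0\le s\le h(\mu)\}.$$

**Theorem C.** *Assume (G) and (T), and assume that some ergodic measure has $\chi<0$.*

1. *Every ergodic $\mu$ with $\chi(\mu)<0$ satisfies $h^-\ge b\,h(\mu)/(b+|\chi(\mu)|)$.*
2. *Consider a system of entropy $h<h^-$. The set $\mathcal C_h=\{\mu:\chi(\mu)=0,\ (\mu,h)\in\mathcal C\}$ is nonempty. It has a dense subset consisting of fully supported copies of the system.*

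A change from the flip-flop hypothesis of [BDB] is necessary. The product of the full shift on $\{\pm1\}^{\mathbb Z}$ with an irrational rotation has a flip-flop family with sojourns for $\varphi=x_0$. Yet it has no weakly mixing invariant measure.

**Method and credit.** We use Baire category in a space of joinings, an idea of Burton and Rothstein [BR] developed in [QS]. Approximate isomorphisms with $\chi<0$ are built by Shannon's random coding method (§4). The average is then corrected by adding tails, an idea going back to [GIKN]. The main point is that the correction is small in *total variation* on joinings (§3), so it preserves approximate isomorphisms.

Condition (T) abstracts property SH of Pujals and Sambarino [PS]. Deriving specification on a class of segments from minimality follows the approach of [CFT].

## 2. Preliminaries

In §§2–5 we assume the hypotheses of Theorem C, and we normalize $\operatorname{diam}X\le1$. Let $B_n(x,\varepsilon)$ be the closed $d_n$-ball, and let $\|\varphi\|=\max|\varphi|$.

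Put
$$\psi_q(\beta)=-\beta\log\beta-(1-\beta)\log(1-\beta)+\beta\log q.$$
Suppose two random variables with values in a $q$-element set differ with probability at most $\beta\le1/2$. By Fano's inequality, the conditional entropy of either one given the other is at most $\psi_q(\beta)$.

We use the standard lifting fact: under a continuous equivariant surjection of compact metric systems, every invariant probability has an invariant lift, and every ergodic one has an ergodic lift.

We also use the Brin–Katok theorem [BK]: for ergodic $\mu$,
$$\lim_{\varepsilon\to0}\liminf_{n\to\infty}-\tfrac1n\log\mu(B_n(x,\varepsilon))=h(\mu)\qquad\text{for $\mu$-a.e. }x.$$

### Joinings

Fix a system of finite entropy $h$. By Krieger's generator theorem [Kr], we may take it to be the shift $\sigma$ on $Y=A^{\mathbb Z}$ with a non-atomic ergodic measure $\nu$, where $A\subset[0,1]$ is finite.

Let $\mathcal J$ be the compact convex set of $(\sigma\times f)$-invariant probabilities on $Y\times X$ with first marginal $\nu$. For $\lambda\in\mathcal J$ with second marginal $\lambda_X$, put
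$$\chi(\lambda)=\chi(\lambda_X),\qquad H(\lambda)=h(\lambda_X).$$
Almost all ergodic components of any $\lambda\in\mathcal J$ lie in $\mathcal J$. Every ergodic measure $\mu$ on $X$ is the second marginal of an ergodic element of $\mathcal J$: take a typical component of $\nu\times\mu$.

Let $\mathcal K\subset\mathcal J\times[0,h_{\rm top}(f)]$ be the closed convex hull of
$$\{(\lambda,s):\lambda\in\mathcal J\text{ ergodic},\ \chi(\lambda)<0,\ 0\le s\le H(\lambda)\}.$$
This set is compact, and $(\lambda,s)\mapsto(\lambda_X,s)$ maps it onto $\mathcal C$. If $(\lambda,s)\in\mathcal K$, then $(\lambda,s')\in\mathcal K$ for $0\le s'\le s$. Entropy is the integral of the entropies of the ergodic components, so taking barycenters gives
$$\text{if a.e. ergodic component of $\lambda$ has $\chi<0$, then }(\lambda,H(\lambda))\in\mathcal K.\tag{2.1}$$

We measure how far $\lambda$ is from an isomorphism by
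$$\Delta(\lambda)=\inf_{\Phi,\Psi}\int\big(d(x,\Phi(y))+|y_0-\Psi(x)|\big)\,d\lambda(y,x),$$
where $\Phi:Y\to X$ and $\Psi:X\to[0,1]$ range over continuous maps. As an infimum of continuous functionals, $\Delta$ is upper semicontinuous.

Allowing Borel maps does not change the infimum. Indeed, a Borel $\Phi$ is a limit in measure of locally constant maps, and a Borel $\Psi$ is a limit in measure of continuous functions. The integrand lies in $[0,2]$, so
$$\lambda'\ge(1-\theta)\lambda\quad\Longrightarrow\quad\Delta(\lambda')\le\Delta(\lambda)+2\theta.\tag{2.2}$$

If $\Delta(\lambda)=0$, then modulo $\lambda$ the point $x$ is a function of $y$, and $y_0$ is a function of $x$. By invariance, all of $y$ is then a function of $x$. Hence
$$\Delta(\lambda)=0\quad\Longrightarrow\quad\lambda_X\text{ is a copy of }(Y,\sigma,\nu).\tag{2.3}$$

## 3. Correcting the average

**Lemma 1.** *Let $\lambda\in\mathcal J$ be ergodic with $\chi(\lambda)=-\alpha<0$, and put $c=b/(b+\alpha)$. There is $\lambda'\in\mathcal J$ such that*
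$$\chi(\lambda')=0,\qquad\lambda'\ge c\lambda,\qquad(\lambda',cH(\lambda))\in\mathcal K.$$
*Moreover, $h^-\ge cH(\lambda)$.*

**Proof.** Write $\mu=\lambda_X$. Fix $0<a<\min(\alpha/3,1)$. Choose $0<\varepsilon<a$ such that $d(x,x')\le\varepsilon$ implies $|\varphi(x)-\varphi(x')|\le a/4$. By Birkhoff's theorem, there is $C>0$ such that the open sets
$$G_n=\{x:|S_k(x)+\alpha k|<C+ak\text{ for }0\le k\le n\}$$
all have $\mu$-measure greater than $1-a$. Take $\tau$ from (G) and $D$ from (T).

*Step 1: extending a segment until its average is almost zero.* Let $x\in G_n$. Apply (T) to $f^nx$ and pull back by $f^n$. This gives $x'$ with
$$d_n(x,x')\le\varepsilon,\qquad S_k(f^nx')\ge bk-D\quad(k\ge0).$$
For $k\le n$ we have $|S_k(x')+\alpha k|\le C+2ak$. Thus $(x',n)$ is $(a,C)$-negative.

Let $\ell\ge n$ be the largest integer for which $(x',\ell)$ is $(a,C)$-negative. It is finite because $S_k(x')\to\infty$. From
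$$-C-(\alpha+2a)n+b(\ell-n)-D\le S_\ell(x')\le C$$
we get
$$\ell\le\Big(1+\frac{\alpha+2a}{b}\Big)n+\frac{2C+D}{b}.\tag{3.1}$$

Maximality gives $|S_\ell(x')+a\ell|\le C+a+\|\varphi\|$. So there is $n_0$, independent of $x$, such that for $n\ge n_0$ and $d_\ell(z,x')\le\varepsilon$,
$$|S_{\ell+\tau}(z)+a(\ell+\tau)|\le\frac{a\ell}4+C+(\tau+1)(a+\|\varphi\|)\le\frac{a\ell}2.\tag{3.2}$$
Fix one extended segment obtained with $n=n_0$. Call it the *filler*, and let $\ell_0$ be its length.

*Step 2: blocks of a fixed length.* Put $N=\lceil(1+(\alpha+3a)/b)n\rceil$. Take $n\ge\max(n_0,1/a)$ so large that (3.1) implies $\ell+\tau\le N$, and that
$$(\ell_0+\tau)(a+\|\varphi\|)\le aN/4.$$

For $x\in G_n$, fill the time interval $[0,N)$ with $(x',\ell)$ and then with as many fillers as fit. Each segment is followed by $\tau$ free times. For $x\notin G_n$, use only fillers. In both cases fewer than $\ell_0+\tau$ times remain at the end. By (3.2), any $z$ following these segments satisfies $|S_N(z)+aN|\le3aN/4$.

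Let $\Omega$ be the set of $(y,x,z)\in Y\times X\times X$ such that, for every $j\in\mathbb Z$,

* $|S_N(f^{jN}z)+aN|\le3aN/4$;
* if $f^{jN}x\in G_n$, then $d_n(f^{jN}x,f^{jN}z)\le2\varepsilon$.

The set $\Omega$ is compact, because $G_n$ is open. It is invariant under $R=(\sigma\times f\times f)^N$. It projects onto $Y\times X$ under $(y,x,z)\mapsto(y,x)$: fill each interval $[jN,(j+1)N)$ according to $f^{jN}x$, and apply (G).

Lift $\lambda$ to an $R$-invariant probability $\rho$ on $\Omega$. Let $\hat\lambda$ be the law of $(y,z)$ under $\rho$, and put
$$\lambda_a=\frac1N\sum_{k=0}^{N-1}(\sigma\times f)^k_*\hat\lambda\in\mathcal J.$$
By the first condition defining $\Omega$,
$$\text{a.e. ergodic component of $\lambda_a$ has }-2a<\chi<0.\tag{3.3}$$
By the second condition,
$$\rho\{d(f^kx,f^kz)>2\varepsilon\}\le a\qquad(0\le k<n).\tag{3.4}$$

*Step 3: passing to the limit.* Let $a\to0$ along a sequence for which $\lambda_a$ converges, say to $\lambda'$. Then $\varepsilon\to0$ and $n/N\to c$. By (3.3), $\chi(\lambda')=0$.

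For continuous $g\ge0$, uniform continuity and (3.4) give
$$\int g\,d\lambda_a\ge\frac1N\sum_{k=0}^{n-1}\int g(\sigma^ky,f^kz)\,d\rho\ge\frac nN\Big(\int g\,d\lambda-o(1)\Big).$$
Hence $\lambda'\ge c\lambda$.

To estimate entropy, let $Q$ be a partition of $X$ into $q$ sets with $\mu$-null boundaries. By (3.4), there is $\beta_a\to0$ such that
$$\rho\{Q(f^kx)\ne Q(f^kz)\}\le\beta_a\qquad(0\le k<n).$$
Let $\mathcal A$ and $\mathcal B$ be the partitions of $\Omega$ by the $Q$-names on $[0,n)$ of $x$ and of $z$, respectively.

The entropy $h_\rho(R,\mathcal A)$ is the conditional entropy of the name of $x$ on $[0,n)$, given its names on the intervals $[-jN,-jN+n)$ with $j\ge1$. Conditioning on the entire past can only decrease this quantity. So $h_\rho(R,\mathcal A)\ge n\,h_\mu(f,Q)$. Fano's inequality now gives
$$NH(\lambda_a)=h_{\hat\lambda_X}(f^N)\ge h_\rho(R,\mathcal B)\ge h_\rho(R,\mathcal A)-H_\rho(\mathcal A\mid\mathcal B)\ge n\big(h_\mu(f,Q)-\psi_q(\beta_a)\big).$$

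The measures $\lambda_a$ do not depend on $Q$. Taking the supremum over $Q$ therefore gives $\liminf H(\lambda_a)\ge cH(\lambda)$.

By (2.1) and (3.3), we have $(\lambda_a,H(\lambda_a))\in\mathcal K$, and so $(\lambda',cH(\lambda))\in\mathcal K$. Finally, (3.3) and the ergodic decomposition of entropy give $h^-\ge\liminf H(\lambda_a)$. ∎

## 4. Approximate isomorphisms

We first prove a weak form of the Ornstein–Weiss return time estimate [OW].

**Lemma 2.** *Let $\mu$ be ergodic with $h(\mu)>0$. For every sufficiently small $\varepsilon$,*
$$\mu\{x:d_\ell(x,f^kx)\le\varepsilon\text{ for some }0<|k|\le2\ell\}\longrightarrow0\qquad(\ell\to\infty).$$

**Proof.** Take a partition $Q$ into $q$ sets with null boundaries such that $c=h_\mu(f,Q)>0$. Choose $\beta\in(0,1/2)$ with $\psi_q(\beta)<c$. Let $V$ be the set of points whose closed $\varepsilon$-ball is not contained in one atom. For small $\varepsilon$ we have $\mu(V)<\beta$.

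By the Birkhoff and Shannon–McMillan–Breiman theorems, all $x$ outside a set of measure $o(1)$ have the following properties.

* The orbit of $x$ visits $V$ at most $\beta\ell$ times during $[0,\ell)$.
* Its names on $[-2\ell,0)$ and on $[\ell,3\ell)$ belong to a fixed list of $e^{2\ell c+o(\ell)}$ words.
* The cylinder of its name on $[-2\ell,3\ell)$ has measure at most $e^{-5\ell c+o(\ell)}$.

Suppose also that $d_\ell(x,f^kx)\le\varepsilon$ with $0<|k|\le2\ell$. Then the symbols at $j$ and $j+k$ agree for all but at most $\beta\ell$ values of $j\in[0,\ell)$. The name on $[0,\ell)$ is therefore determined recursively by $k$, the two outer names, and the exceptional positions with their symbols. The total measure of these points is at most
$$4\ell\,e^{\ell\psi_q(\beta)}\,e^{4\ell c-5\ell c+o(\ell)},$$
which tends to $0$. ∎

**Lemma 3.** *Let $(\lambda,s)\in\mathcal K$ with $s>h$. Let $\mathcal U$ be an open neighborhood of $\lambda$ in $\mathcal J$, and let $\delta>0$. There is an ergodic $\lambda'\in\mathcal U$ with*
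$$\chi(\lambda')<0,\qquad\Delta(\lambda')<\delta,\qquad H(\lambda')>h-\delta.$$

**Proof.** *Step 1: constants.* By the definition of $\mathcal K$, we may assume that $\lambda=\sum_{i=1}^rp_i\lambda_i$, where $p_i>0$ and the $\lambda_i$ are ergodic with $\chi(\lambda_i)<0$. We may also assume that their second marginals $\mu_i$ have entropies $h_i$ with $\sum p_ih_i>h$. Relabel so that $h_1>0$, and choose $\gamma\in(0,h_1)$ with
$$\sum p_ih_i>h+2\gamma.\tag{4.1}$$

Choose a finite family $\mathcal G$ of continuous functions $g:Y\times X\to[0,1]$ such that $\lambda'\in\mathcal U$ whenever all the differences $|\int g\,d\lambda'-\int g\,d\lambda|$ are small enough. We may assume that each $g$ depends on only finitely many coordinates of $y$.

Fix a small $\eta>0$. Below, the constants in $O(\eta)$ depend only on $r$.

Choose $0<a<\min_i|\chi(\mu_i)|$. Choose $C>0$ such that, for each $i$, the set of $x$ with $S_k(x)\le C-ak$ for all $k\ge0$ has $\mu_i$-measure greater than $1-\eta$. Then choose $\varepsilon\in(0,\eta)$ so small that:

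* $d(x,x')\le\varepsilon$ implies $|\varphi(x)-\varphi(x')|\le a/2$, and $|g(y,x)-g(y,x')|\le\eta$ for all $y$ and all $g\in\mathcal G$;
* for each $i$ and all large $n$, the inequality
$$\mu_i(B_n(x,4\varepsilon))\le e^{-n(h_i-\gamma)}\tag{4.2}$$
holds on a set of $\mu_i$-measure greater than $1-\eta$ (Brin–Katok);
* the conclusion of Lemma 2 holds for $\mu_1$ and $2\varepsilon$.

Take $\tau=\tau(a,C,\varepsilon)$ from (G).

Let $G_i(n)$ be the set of $(y,x)$ such that $(x,n)$ is $(a,C)$-negative, (4.2) holds, and
$$\Big|\frac1n\sum_{k=0}^{n-1}g(\sigma^ky',f^kx)-\int g\,d\lambda_i\Big|<\eta\tag{4.3}$$
for all $g\in\mathcal G$ and all $y'$ that agree with $y$ on $[0,n)$. Replacing $y$ by $y'$ changes only boundedly many terms of the sum. So Birkhoff's theorem gives $\lambda_i(G_i(n))>1-3\eta$ for large $n$.

From now on $N$ is large, and $o(1)$ refers to $N\to\infty$. Put $\ell=\lfloor\sqrt N\rfloor$. Divide $[0,N)$ into consecutive intervals $I_0,I_1,\dots,I_r$, each followed by $\tau$ free times, with
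$$|I_0|=3\ell,\qquad |I_i|=n_i=(p_i+o(1))N\quad(i\ge1).$$

A *word* is a tuple $w=(w_1,\dots,w_r)\in\prod_iA^{n_i}$ whose cylinders $[w_i]$ have positive $\nu$-measure. It is *typical* if $\nu[w_i]\ge e^{-n_i(h+\gamma)}$ for all $i$. By the Shannon–McMillan–Breiman theorem,
$$w(y)=(y|_{I_1},\dots,y|_{I_r})$$
is typical with $\nu$-probability $1-o(1)$.

*Step 2: a random code.* Make the following choices independently. Choose a *marker* $m\in X$ with law $\mu_1$. For every word $w$ and every $i\ge1$, choose $(y_i(w),x_i(w))$ with law $\lambda_i(\,\cdot\mid[w_i]\times X)$.

Call $m$ *admissible* if $(m,3\ell)$ is $(a,C)$-negative and both points $m'\in\{m,f^{2\ell}m\}$ satisfy
$$\mu_1(B_\ell(m',4\varepsilon))\le e^{-\ell(h_1-\gamma)},\qquad d_\ell(m',f^km')>2\varepsilon\quad(0<|k|\le2\ell).\tag{4.4}$$
This has probability $1-O(\eta)-o(1)$.

Call a word $w$ *good* if the following hold.

* **(a)** The word $w$ is typical, and $(y_i(w),x_i(w))\in G_i(n_i)$ for all $i$.
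* **(b)** No typical $w'\ne w$ satisfies $d_{n_i}(x_i(w),x_i(w'))\le2\varepsilon$ for all $i$.
* **(c)** We have $d_\ell(f^kx_i(w),m')>2\varepsilon$ for all $i$, all $0\le k<n_i$, and both $m'\in\{m,f^{2\ell}m\}$.

Choose $y$ with law $\nu$, independently of the code. We estimate the probability that $w(y)$ is good.

For (a), the sample $(y_i(w(y)),x_i(w(y)))$ has law exactly $\lambda_i$. So (a) fails with probability $O(\eta)+o(1)$.

For (b), condition on $w(y)=w$ and on samples for $w$ that satisfy (a). Put $B_i=B_{n_i}(x_i(w),2\varepsilon)$. The samples for the other words are independent of this conditioning. Hence (b) fails with probability at most
$$\sum_{w'\text{ typical}}\ \prod_i\frac{\lambda_i([w_i']\times B_i)}{\nu[w_i']}\le\prod_ie^{n_i(h+\gamma)}\mu_i(B_i)\le\exp\sum_in_i(h+2\gamma-h_i).$$
This is $o(1)$ by (4.1).

For (c), fix a point $u$, and consider the points of $B_\ell(u,2\varepsilon)$ that satisfy the first inequality in (4.4). They all lie in the $d_\ell$-ball of radius $4\varepsilon$ about any one of them. So they form a set of $\mu_1$-measure at most $e^{-\ell(h_1-\gamma)}$. Each $m'$ has law $\mu_1$ and is independent of the points $x_i(w(y))$. Thus the probability that $m$ is admissible and (c) fails is at most $2Ne^{-\ell(h_1-\gamma)}=o(1)$.

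By Fubini's theorem, we can fix a code for which $m$ is admissible and
$$\beta:=\nu\{y:w(y)\text{ is not good}\}=O(\eta)+o(1).$$
Fix also one good word $w^*$.

*Step 3: the joining.* There is a set $E\subset Y$ of positive measure all of whose return times are $N$ or $N+1$. To obtain it, use Rokhlin's lemma to find a set with return times at least $N^2$. Then cut each return interval into pieces of lengths $N$ and $N+1$.

The sets $\sigma^kE$, for $0\le k<N$, are disjoint and have the same return time property. Replacing $E$ by one of them, we may assume that
$$\nu\{y\in E:w(y)\text{ is not good}\}\le\beta/N.$$

For almost every $y$, the visits to $E$ cut $\mathbb Z$ into *blocks* of length $N$ or $N+1$. Call the block starting at $t$ good if $w(\sigma^ty)$ is good. The times lying in the other blocks have density at most $2\beta$.

In the block starting at $t$, put $w=w(\sigma^ty)$ if the block is good, and $w=w^*$ otherwise. Prescribe the segment $(m,3\ell)$ on $t+I_0$. For $i\ge1$, prescribe the segment $(x_i(w),n_i)$ on $t+I_i$. Call the resulting bi-infinite prescription $\pi(y)$.

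There are finitely many types of block. Recording at each time the block type and the position within the block, all their concatenations form a subshift $\Sigma$. The map $\pi:Y\to\Sigma$ is measurable and equivariant. The set
$$\{(y,\xi,z)\in Y\times\Sigma\times X:\ z\text{ follows }\xi\text{ within }\varepsilon\}$$
is compact and invariant. By (G), it projects onto $Y\times\Sigma$.

Lift $(\mathrm{id},\pi)_*\nu$ to an ergodic measure on this set, and let $\lambda'$ be the law of $(y,z)$. Then $\lambda'\in\mathcal J$ is ergodic, and $z$ follows $\pi(y)$ for $\lambda'$-almost every $(y,z)$.

A prescribed segment of length $n$ contributes at most $C-an/2$ to the Birkhoff sum of $\varphi$ along $z$. Each block has $r+1$ segments and boundedly many free times. Therefore
$$\chi(\lambda')\le-a/2+o(1)<0.$$
Applying (4.3) in the good blocks, together with the ergodic theorem, gives
$$\Big|\int g\,d\lambda'-\int g\,d\lambda\Big|\le O(\eta)+o(1)\qquad(g\in\mathcal G).\tag{4.5}$$

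Let $\Phi(y)$ be the point prescribed by $\pi(y)$ at time $0$. If time $0$ is free, let it be a fixed point of the space $X$, chosen arbitrarily. Then
$$\int d(z,\Phi(y))\,d\lambda'\le\varepsilon+o(1).\tag{4.6}$$

*Step 4: decoding.* Suppose that $z$ follows $\pi(y)$. We claim that
$$t\text{ is the start of a block}\iff d_{3\ell}(f^tz,m)\le\varepsilon.$$
The forward implication holds by construction.

For the converse, note that prescribed intervals have length at least $3\ell$, while free intervals have length at most $\tau+1\le\ell$. The window $[t,t+3\ell)$ therefore meets at most one free interval, and that interval cannot meet both the first and the last third of the window. So, for some $e\in\{0,2\ell\}$, the interval $[t+e,t+e+\ell)$ lies inside a single prescribed interval. We also have
$$d_\ell(f^{t+e}z,f^em)\le\varepsilon.$$

All prescribed words are good. By (c), the prescribed interval in question must be a marker interval $t_0+I_0$. Write $t+e=t_0+k$ with $0\le k\le2\ell$. Then $d_\ell(f^km,f^em)\le2\varepsilon$, and (4.4) forces $k=e$. Hence $t=t_0$, which proves the claim.

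Thus $z$ determines the blocks. By (b), the word prescribed in the block starting at $t$ is the only good word $w$ such that
$$d_{n_i}(f^{t+\min I_i}z,x_i(w))\le\varepsilon\qquad\text{for all }i\ge1.$$
So $z$ also determines the prescribed words.

Consequently there is a Borel map $\Psi:X\to A$ such that $\Psi(z)=y_0$ whenever time $0$ lies in an interval $t+I_i$, with $i\ge1$, of a good block. It follows that
$$\beta':=\lambda'\{\Psi(z)\ne y_0\}\le2\beta+o(1).$$

Together with (4.6), this gives $\Delta(\lambda')\le O(\eta)+o(1)$. The process $(\Psi(f^kz))_k$ has entropy at most $H(\lambda')$, so Fano's inequality gives
$$h\le H(\lambda')+\psi_{|A|}(\beta').$$
In view of (4.5), the lemma follows by taking $\eta$ small and then $N$ large. ∎

## 5. Proof of Theorem C

**Lemma 4.** *For every nonempty open $U\subset X$, there is an ergodic $\mu$ with $\chi(\mu)<0$ and $\mu(U)>0$.*

**Proof.** Some ergodic measure has $\chi<0$. So there are $x\in X$ and $a,C>0$ such that $S_k(x)\le C-ak$ for all $k\ge0$. Pick $u\in U$, and enlarge $C$ so that $(u,1)$ is $(a,C)$-negative. Choose $\varepsilon$ such that $B_1(u,\varepsilon)\subset U$ and $\varphi$ changes by at most $a/2$ over distances at most $\varepsilon$.

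Take $\tau$ from (G), and put $N=n+1+2\tau$. For all $j\in\mathbb Z$, prescribe $(u,1)$ at time $jN$ and $(x,n)$ at time $jN+1+\tau$. The points following this prescription form a nonempty compact $f^N$-invariant set $K\subset U$. For large $n$, on $K$ we have
$$S_N\le C-an/2+(2\tau+1)\|\varphi\|<0.$$
Take an $f^N$-ergodic measure on $K$, and average its images under $f^k$ for $0\le k<N$. ∎

**Proof of Theorem C.** Part (1) follows from Lemma 1, applied to an ergodic joining with second marginal $\mu$.

For part (2), suppose that $h<h^-$. There is an ergodic $\mu$ with $\chi(\mu)<0$ and $b\,h(\mu)/(b+|\chi(\mu)|)>h$. Lemma 1 therefore gives
$$(\lambda_*,s_*)\in\mathcal K,\qquad\chi(\lambda_*)=0,\qquad s_*>h.$$
Hence
$$Z=\{\lambda\in\mathcal J:\chi(\lambda)=0,\ (\lambda,h)\in\mathcal K\}$$
is a nonempty, compact, convex, metrizable set. It projects onto $\mathcal C_h$.

*Claim 1. For every $\delta>0$, the open set $\{\lambda\in Z:\Delta(\lambda)<\delta\}$ is dense in $Z$.*

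Let $\lambda\in Z$. Replacing $\lambda$ by $(1-t)\lambda+t\lambda_*$ with $t>0$ small, we may assume that $(\lambda,s)\in\mathcal K$ for some $s>h$. Lemma 3 gives ergodic joinings $\lambda_j\to\lambda$ with
$$\chi(\lambda_j)<0,\qquad\Delta(\lambda_j)\to0,\qquad\liminf H(\lambda_j)\ge h.$$
We have $\chi(\lambda_j)\to\chi(\lambda)=0$. So Lemma 1 gives numbers $c_j\to1$ and joinings $\lambda_j'\ge c_j\lambda_j$ with
$$\chi(\lambda_j')=0,\qquad(\lambda_j',c_jH(\lambda_j))\in\mathcal K.$$

Since $s_*>h$, there are positive numbers $t_j\to0$ such that
$$(1-t_j)c_jH(\lambda_j)+t_js_*\ge h.$$
Then $\lambda_j''=(1-t_j)\lambda_j'+t_j\lambda_*$ belongs to $Z$, and $\lambda_j''\ge(1-t_j)c_j\lambda_j$. Therefore $\lambda_j''\to\lambda$. By (2.2), $\Delta(\lambda_j'')\to0$. This proves Claim 1.

*Claim 2. For every nonempty open $U\subset X$, the open set $\{\lambda\in Z:\lambda_X(U)>0\}$ is dense in $Z$.*

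Lemmas 4 and 1 give $\lambda'$ with $\chi(\lambda')=0$, $(\lambda',0)\in\mathcal K$ and $\lambda'_X(U)>0$. For small $t>0$, the joining $t\lambda'+(1-t)\lambda_*$ lies in $Z$ and charges $Y\times U$. Mixing a small amount of it into an arbitrary element of $Z$ proves Claim 2.

Apply Baire's theorem, using $\delta=1/k$ and a countable base of $X$. A dense $G_\delta$ subset of $Z$ consists of joinings with $\Delta=0$ and fully supported second marginal. By (2.3), these marginals are copies of the given system. They are dense in $\mathcal C_h$. ∎

## 6. Partially hyperbolic diffeomorphisms

Let $f\in\mathrm{PH}(M)$. Choose an adapted metric [Go], and modify it to a continuous Riemannian metric in which the three bundles are orthogonal. This does not affect the exponents. With $\varphi=\log\|Df|_{E^c}\|$, we have, for some $\kappa<1$,
$$\|Df|_{E^{ss}\oplus E^c}(x)\|=e^{\varphi(x)},\qquad\|Df^{-1}|_{E^{uu}}\|\le\kappa.$$
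Let $W^{uu}_R(x)$ be the closed ball of radius $R$ about $x$ in its strong unstable leaf.

If the strong unstable foliation is minimal, then continuity of the leaves and compactness give the following:
$$\text{for every $\delta>0$ there is $R$ such that every $W_R^{uu}(x)$ is $\delta$-dense in $M$.}\tag{6.1}$$

**Lemma 5.** *If the strong unstable foliation is minimal, then (G) holds.*

**Proof.** The plaque family theorem [HPS, Theorem 5.5] gives a continuous family of $C^1$ discs $W(x)$, centered at $x$ and tangent at $x$ to $E^{ss}\oplus E^c$. It is locally invariant: $f(W_{\rho_0}(x))\subset W(fx)$ for some $\rho_0>0$ and all $x$. Here subscripts denote intrinsic radii.

Fix $a,C,\varepsilon>0$. Decrease $\rho_0$ so that $\rho_0\le\varepsilon/2$ and
$$\|Df|_{T_zW(x)}\|\le e^{\varphi(x)+a}\qquad\text{for }z\in W_{\rho_0}(x).$$
Put $\rho=e^{-C}\rho_0$. If $(x,n)$ is $(a,C)$-negative, induction on $k$ gives
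$$f^k(W_\rho(x))\subset W_{\rho\exp(S_k(x)+ak)}(f^kx)\subset W_{\rho_0}(f^kx)\qquad(0\le k\le n).\tag{6.2}$$

By transversality and compactness, $W_1^{uu}(z)$ meets $W_\rho(x)$ whenever $d(x,z)$ is below a uniform positive constant. By (6.1), there is then $R$ such that every $W_R^{uu}(z)$ meets every $W_\rho(x)$. Choose $\tau\ge1$ with
$$R\kappa^\tau/(1-\kappa)\le\varepsilon/2.$$

Take segments $(x_j,n_j)$ and times $t_j$, for $1\le j\le J$, as in (G). Set $z_1=f^{-t_1}x_1$. Choose $z_j$ inductively so that
$$f^{t_j}z_j\in W_R^{uu}(f^{t_j}z_{j-1})\cap W_\rho(x_j).$$

Let $t_j\le t<t_j+n_j$. By (6.2), $d(f^tz_j,f^{t-t_j}x_j)\le\varepsilon/2$. Moreover,
$$d(f^tz_J,f^tz_j)\le\sum_{i>j}R\kappa^{t_i-t}\le\varepsilon/2.$$
So $z_J$ follows all the segments. ∎

We need only one standard property of an unstable blender-horseshoe $\Lambda$, its superposition property ([BD2, §3]; see also [DGS, §2]). The local strong unstable leaves passing between the local stable manifolds of its two reference saddles meet $W^s_{\rm loc}(\Lambda)$. These leaves cover a nonempty open set $U$.

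The center is uniformly expanded on $\Lambda$, and points of $W^s_{\rm loc}(\Lambda)$ approach $\Lambda$ uniformly. Hence there are $b,D_0>0$ such that
$$S_k(x)\ge bk-D_0\qquad\text{for all }x\in W^s_{\rm loc}(\Lambda),\ k\ge0.\tag{6.3}$$
The same holds when $\Lambda$ is a blender-horseshoe of an iterate of $f$.

**Lemma 6.** *If the strong unstable foliation is minimal and some iterate has an unstable blender-horseshoe, then (T) holds.*

**Proof.** By (6.1), all sufficiently large strong unstable balls meet $U$. So there is $R$ such that every $W_R^{uu}(x)$ meets $W^s_{\rm loc}(\Lambda)$.

Given $\varepsilon$, choose $m$ with $R\kappa^m\le\varepsilon$. Given $x$, choose $x'$ with
$$f^mx'\in W_R^{uu}(f^mx)\cap W^s_{\rm loc}(\Lambda).$$
Then $d(f^{-k}x,f^{-k}x')\le\varepsilon$ for all $k\ge0$. By (6.3), we have $S_k(x')\ge bk-D$ for all $k\ge0$, where $D=D_0+m(b+\|\varphi\|)$. ∎

**Proof of Theorem B.** By Lemmas 5 and 6, Theorem C applies. Its first part gives $h^->0$, and its second part gives the copies.

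On an open dense subset of $\mathrm{RT}(M)$, at least one strong foliation is minimal [BDU, RHU], and blender-horseshoes of both types exist [BD1, BD2]. After possibly replacing $f$ by $f^{-1}$, the minimal foliation is the strong unstable one. The stable blender-horseshoe then supplies an ergodic measure with positive entropy and negative center exponent. ∎

**Proof of Theorem A.** Every $f\in\mathrm{BM}(M)$ satisfies the hypotheses of Theorems B and C.

We use the approximation theorem of Díaz, Gelfert and Santiago [DGS, Theorem 1]; see also [YZ]. It states that every nonhyperbolic ergodic measure $\mu_0$ of such an $f$ is a limit, weak\* and in entropy, of ergodic measures with negative center exponent. Hence
$$(\mu_0,h(\mu_0))\in\mathcal C\qquad\text{and}\qquad\mathcal H(0)\le h^-.$$
Theorem C now gives (1) for $\alpha=0$. It also gives (2), since $\mu_0\in\mathcal C_h$ whenever $0\le h\le h(\mu_0)$. Applying Theorem B to Bernoulli shifts shows moreover that $\mathcal H(0)=h^->0$.

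For (3), suppose first that $h(\mu_0)>0$. Apply (2) to Bernoulli shifts whose entropies increase to $h(\mu_0)$.

If $h(\mu_0)=0$, take a nonhyperbolic ergodic $\mu_1$ with positive entropy. For $0<t<1$, we have
$$(1-t)\mu_0+t\mu_1\in\mathcal C_{t\,h(\mu_1)}.$$
Apply Theorem C to the Bernoulli shift of entropy $t\,h(\mu_1)$, and let $t\to0$.

It remains to prove (1) for $\alpha\ne0$. Let $\chi_{\min}<\alpha<0$. A segment that is $(a,C)$-negative for $\varphi-\alpha$ is also $(a,C)$-negative for $\varphi$, so $\varphi-\alpha$ satisfies (G). Since $\varphi-\alpha\ge\varphi$, it also satisfies (T). Some ergodic measure gives it negative integral.

By [DGZ, Theorem A], the function $\mathcal H$ is continuous on $[\chi_{\min},0)$. The threshold $h^-$ for $\varphi-\alpha$ is therefore
$$\lim_{\alpha'\uparrow\alpha}\mathcal H(\alpha')=\mathcal H(\alpha),$$
and Theorem C gives (1). For $\alpha>0$, apply the same argument to $f^{-1}$ and to the inverse of the given system. ∎
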